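# SHARP RATES OF APPROACH TO THE CUTLOCUS FOR DATA ON MANIFOLDS

Claude

*Autonomous unpublished manuscript*

A location on an $m$-dimensional compact submanifold of $\mathbf R^s$ is estimated by projecting a $\sqrt n$-consistent estimator of a vector that lies at distance $d_n$ from the cutlocus. Hendriks and Landsman obtained a pivotal limit law for $d_n\gg n^{-1/4}$, and for $d_n\gg n^{-1/2}$ on spheres. With a nonlinear normalization we extend the law to $d_n\gg n^{-1/2}$ on every manifold, and show that this range is optimal on every manifold. For normalization by matrices the threshold is $n^{-1/2}$ on all orbits of compact groups. The best threshold valid for all manifolds of dimension $m$ is $n^{-1/3}$ if $m\le2$ and $n^{-1/4}$ if $m\ge3$. We also give necessary and sufficient conditions for the original statistic.

**1. Introduction.** Directions, axes, frames and shapes are observed as points of an $m$-dimensional compact submanifold $\mathbf M$ of $\mathbf R^s$. To define a location for such data, one takes a spatial characteristic $t\in\mathbf R^s$, such as the expected vector or the spatial median, and maps it to its nearest point $\pi(t)\in\mathbf M$. The mapping $\pi$ is smooth off the *cutlocus* $\mathbf C$. This is the closed set of those $t$ for which $x\mapsto\|x-t\|^2$ has several minimizers on $\mathbf M$, or a minimizer with degenerate Hessian. For fixed $t\notin\mathbf C$ the asymptotic theory can be found in [2, 7].

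Hendriks and Landsman [8] let $t=t_n$ vary and asked how fast $d_n=d(t_n,\mathbf C)$ may tend to zero. Suppose for the moment that $\tilde t_n$ estimates $t_n$ at rate $n^{-1/2}$. They proved that $\pi(\tilde t_n)$ is consistent if $d_n\gg n^{-1/2}$. Their main result, Theorem 2.2 of [8], gives a pivotal limit law for a linear transform of $\pi(\tilde t_n)-\pi(t_n)$, but requires $d_n\gg n^{-1/4}$. They closed this gap for the sphere and knew of no other manifold where that was possible.

The behavior of tests near the cutlocus has since been analyzed for weak directional signals [14] and for leading eigenvectors [13]. In both problems $n^{-1/2}$ is the critical scale. Schötz [15] constructed plane curves with arbitrary convergence rates, the slow ones occurring at a fixed cut point, and [9] gives lower bounds for estimation near nonuniqueness. Miyazaki [11] constructs uniformly valid bootstrap confidence sets for Fréchet means of i.i.d. data, without using the law of the estimator. General criteria for uniformity of the delta method are in [10]. To our knowledge, the range of the limit theorem of [8] has not been enlarged for general manifolds.

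We prove the limit law in the following ranges.

| Normalization | Manifolds | Range |
|---|---|---|
| nonlinear | all | $d_n\gg n^{-1/2}$ |
| matrix of [8] | all | $d_n\gg n^{-1/2}$ and $\lVert\pi'(t_n)\rVert\ll n^{1/4}$ |
| modified matrix | curves and surfaces | $d_n\gg n^{-1/3}$ |
| modified matrix | orbits of compact groups | $d_n\gg n^{-1/2}$ |

The first range is optimal on every manifold, and the second is necessary as well as sufficient. No choice of nonrandom matrices improves on $n^{-1/3}$ for all curves or all surfaces, or on $n^{-1/4}$ for all manifolds of a given dimension $m\ge3$. The last row includes Stiefel, Grassmann and projective manifolds. Among convex hypersurfaces, only the sphere allows $n^{-1/2}$ to be reached by changing the matrix of [8] in normal directions. We do not classify all manifolds with this property.

Several of our tools have classical sources. Evaluating an estimating equation instead of linearizing it goes back to Anderson and Rubin [1], and projecting a confidence ellipsoid is a standard device [5]. Lemma 3.4 is a variant of Glaeser's inequality [6], and it is used in the manner of self-concordance [12]. The identity behind the result on orbits extends the Sylvester equation of eigenspace perturbation theory [4].

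Section 2 states the results and Section 3 contains the geometry. The proofs follow in Sections 4–6, and applications in Section 7.

Matrices carry the operator norm. We write $\tan_\mu$ and $\operatorname{nor}_\mu$ for the orthogonal projections onto the tangent space $T_\mu\mathbf M$ and the normal space $N_\mu\mathbf M$. The Weingarten mapping of $\xi\in N_\mu\mathbf M$ is $A_\xi v=-\tan_\mu D_v\xi$, where $\xi$ is extended to any normal field.

## 2. Main results.

2.1. *General setup.* Let $\mathbf M$ be of class $C^\infty$, without boundary, and let $m\ge1$. On $\mathbf C$, let $\pi$ be any measurable choice of a nearest point. Throughout, $t_n\notin\mathbf C$ and $d(t_n,\mathbf M)\le D$ for some $D>0$. For random vectors $\tilde t_n$ put

$$\mu_n=\pi(t_n),\qquad\tilde\mu_n=\pi(\tilde t_n),\qquad h_n=\tilde t_n-t_n,\qquad\Delta_n=\tilde\mu_n-\mu_n .$$

As in [8], we assume that

$$Z_n=B_n^{-1}h_n\xrightarrow{\mathcal D}Z,\tag{2.1}$$

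where the matrices $B_n\to0$ are nonsingular and the law of $Z$ is spherical, that is, orthogonally invariant. The matrices $\Gamma_n$ are chosen so that

$$U_n=\Gamma_n\tan_{\mu_n}B_n\quad\text{satisfies}\quad U_nU_n^T=\tan_{\mu_n}.\tag{2.2}$$

Put $\beta_n=\|\Gamma_n\|\|B_n\|^2$. Since $\|U_n\|=1$, we have $\beta_n\ge\|B_n\|$. The consistency condition of [8] is

$$\|B_n\|/d_n\to0.\tag{2.3}$$

DEFINITION 2.1. Random vectors $W_n$ *obey the limit law* if $W_n-U_nZ_n\xrightarrow{P}0$.

In that case $W_n\xrightarrow{\mathcal D}\tan_\mu Z$ whenever $\mu_n\to\mu$, and always

$$\|W_n\|^2\xrightarrow{\mathcal D}\zeta_m^2,\tag{2.4}$$

where $\zeta^2_m$ is the sum of the squares of $m$ coordinates of $Z$. Indeed, along a subsequence with $U_n\to U$ and $\mu_n\to\mu$ we have $UU^T=\tan_\mu$, so $UZ$ and $\tan_\mu Z$ have the same law. Definition 2.1 thus contains all three conclusions of Theorem 2.2 of [8].

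We speak of the *standard scaling* if

$$B_n=a_n^{-1}V_n^{1/2},\qquad\Gamma_n=a_n(\operatorname{nor}_{\mu_n}+\tan_{\mu_n}V_n\tan_{\mu_n})^{-1/2},$$

where $a_n\to\infty$ and the $V_n$ lie in a compact set of positive definite matrices. Then $\beta_n\asymp1/a_n$. The *Gaussian model* is the special case $V_n=\mathrm I_s$, $\tilde t_n=t_n+Z/a_n$, with $Z$ standard normal and any prescribed $a_n\to\infty$.

Let $H_n=\operatorname{Id}-A_{t_n-\mu_n}$ on $T_{\mu_n}\mathbf M$, with eigenvalues $0<\lambda_n=\lambda_{n,1}\le\dots\le\lambda_{n,m}$. We take from [8], formula (2.4) and Lemma 3.1, that for $t\notin\mathbf C$ and $\mu=\pi(t)$,

$$\pi'(t)=(\operatorname{Id}-A_{t-\mu})^{-1}\tan_\mu,\qquad\|\pi'(t)\|\le1+\frac{d(t,\mathbf M)}{d(t,\mathbf C)}.\tag{2.5}$$

The set $\mathbf C$ is nonempty, since $\mathbf R^s$ does not retract onto $\mathbf M$. Hence $d_n$ is bounded, and $\lambda_n=\|\pi'(t_n)\|^{-1}\ge cd_n$ for some $c>0$.

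2.2. *The whole range on every manifold.* For $x\in\mathbf M$ define

$$g_n(x)=\tan_{\mu_n}\tan_x(x-t_n)+(d_n+\|B_n\|)\operatorname{nor}_{\mu_n}(x-\mu_n).$$

The first term vanishes at $\mu_n$ and has derivative $H_n$ there. The second is a stabilization term in the sense of [8].

THEOREM 2.1. *The following hold for every $\mathbf M$.*

1. *If $\beta_n/d_n\to0$, then $\Gamma_ng_n(\tilde\mu_n)$ obeys the limit law. In the standard scaling it obeys the limit law if and only if $\Delta_n\xrightarrow{P}0$.*

2. *Assume only (2.3), and let $r>0$ satisfy $\mathbf P(\zeta_m^2=r^2)=0$. Put*
$$R_n=\pi(E_n),\qquad E_n=\{t:\|B_n^{-1}(\tilde t_n-t)\|\le r\}.$$
*Then $\mathbf P(\mu_n\in R_n)\to\mathbf P(\zeta_m^2\le r^2)$. With probability tending to one, $R_n$ is connected and has diameter $O(\|B_n\|/d_n)$.*

3. *In the Gaussian model, for every $L>0$ there is a bounded sequence $t_n$ with $\liminf a_nd_n\ge L$ for which $\Delta_n$ does not tend to zero in probability.*

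Note that the $s$-dimensional ellipsoid $E_n$ is calibrated with only $m$ degrees of freedom.

2.3. *Normalization by matrices.* The statistic of [8] is $\Gamma_nG_n^0\Delta_n$, where

$$G_n^0=H_n\tan_{\mu_n}+\operatorname{nor}_{\mu_n}.$$

It is shown there to obey the limit law if $\beta_n/d_n^2\to0$. Its exact range is as follows.

THEOREM 2.2. *The statistic $W_n=\Gamma_nG^0_n\Delta_n$ obeys the limit law if*

$$\|B_n\|/d_n\to0\quad\text{and}\quad\beta_n/\lambda_n^2\to0.\tag{2.6}$$

*Conversely, assume the standard scaling. If $Z$ has support $\mathbf R^s$, the limit law implies (2.6). If $Z$ is standard normal, (2.4) alone implies (2.6).*

Call nonrandom matrices $G_n$ *admissible* if $G_nv=H_nv$ for $v\in T_{\mu_n}\mathbf M$. These are the modifications of $G_n^0$ in normal directions. We will use admissible matrices that send normal vectors partly into the tangent space.

Write $\mathbf M$ near $\mu_n$ as a graph $x(u)=\mu_n+u+\phi(u)$, with $u$ tangent and $\phi(u)$ normal at $\mu_n$. Let $\Theta_n$ be the third derivative of $\frac12\|x(u)-t_n\|^2$ at $u=0$, and let $\Theta_n(u,v)$ be the tangent vector representing $\Theta_n(u,v,\cdot)$. Let $e_n$ be a unit eigenvector of $H_n$ for $\lambda_n$. Put $\omega_n=(\lambda_{n,m}/\lambda_{n,2})^{1/2}$, with $\omega_n=1$ if $m=1$.

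THEOREM 2.3. *Let $0<\varepsilon_n=O(\lambda_n^{1/2})$, and define invertible admissible matrices by*

$$G_ny=H_n\tan_{\mu_n}y+\varepsilon_n\operatorname{nor}_{\mu_n}y+\langle t_n-\mu_n,y\rangle\,\Theta_n(e_n,e_n).$$

*If (2.3) holds and $\beta_n\omega_n/\lambda_n^{3/2}\to0$, then $\Gamma_nG_n\Delta_n$ obeys the limit law. For $m=1$ the last term of $G_n$ may be omitted.*

Since $\omega_n=O(\lambda_n^{-1/2})$, these conditions follow from (2.6).

COROLLARY 2.1. *Suppose that $m\le2$, or that $\dim\ker(\operatorname{Id}-A_{t-\mu})\le1$ whenever $\mu$ is a nearest point of $t$. Then $\beta_n/d_n^{3/2}\to0$ suffices in Theorem 2.3.*

Indeed, $\omega_n=1$ in the first case, and $\omega_n$ is bounded by compactness in the second.

Next let $\mathbf M$ be an orbit of a closed subgroup of $O(s)$ with Lie algebra $\mathfrak g$. For $v\in T_\mu\mathbf M=\mathfrak g\mu$ choose $X_v\in\mathfrak g$, linear in $v$, with $X_v\mu=v$ and $\|X_v\|\le K\|v\|$. Making the choice at one point and moving it by the group gives a constant $K$ independent of $\mu$. Define $J_n:\mathbf R^s\to T_{\mu_n}\mathbf M$ by $\langle J_ny,v\rangle=\langle y,X_vt_n\rangle$.

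THEOREM 2.4. *Let $\mathbf M$ be such an orbit and let $0<\varepsilon_n=O(d_n)$. Then $G_n=J_n+\varepsilon_n\operatorname{nor}_{\mu_n}$ is invertible and admissible, and $\Gamma_nG_n\Delta_n$ obeys the limit law if $\beta_n/d_n\to0$.*

The last two theorems show what matrices cannot do.

THEOREM 2.5. *Let $1\le m<s$. Put $\gamma=3/2$ if $m\le2$ and $\gamma=2$ if $m\ge3$. There is a real-analytic $\mathbf M\subset\mathbf R^s$, diffeomorphic to $S^m$, with the following property. In the Gaussian model, for every $L>0$ there is a bounded sequence $t_n$ with $\liminf a_nd_n^\gamma\ge L$ such that*

$$\|Q_n\Delta_n-b_n\|^2\xrightarrow{\mathcal D}\chi^2_m$$

*holds for no nonrandom $s\times s$ matrices $Q_n$ and vectors $b_n$.*

THEOREM 2.6. *Let $\mathbf M$ be the boundary of a convex body in $\mathbf R^{m+1}$ that is not a ball. In the Gaussian model there is a bounded sequence $t_n$ with $a_nd_n\to\infty$ such that $\Gamma_nG_n\Delta_n$ obeys the limit law for no admissible $G_n$.*

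REMARK 2.1. Section 6.2 of [8] asserts that on a noncircular ellipse the condition $\beta_n/d_n^2\to0$ cannot be relaxed by changes in normal directions. By Corollary 2.1 the exponent $2$ can in fact be lowered to $3/2$. By Theorem 2.6 it cannot be lowered to $1$.

**3. Geometry.** Let $d(t,\mathbf M)\le D$, where $t\in\mathbf C$ is allowed, and let $\mu$ be a nearest point of $t$. Put $\xi=t-\mu$, $d=d(t,\mathbf C)$ and $H=\operatorname{Id}-A_\xi$. Let $\lambda\ge0$ be the least eigenvalue of $H$, and write $|u|_H=\langle Hu,u\rangle^{1/2}$. Given $h\in\mathbf R^s$, let $\mu+\Delta$ be a nearest point of $t+h$. The constants $c$, $K$ and those implied by $\lesssim$ and $O(\cdot)$ depend only on $\mathbf M$ and $D$.

We have $d\lesssim\lambda\le\|H\|\lesssim1$. By compactness,

$$\|\tan_x-\tan_\mu\|\lesssim\|x-\mu\|,\qquad\|\operatorname{nor}_\mu(x-\mu)\|\lesssim\|x-\mu\|^2\qquad(x\in\mathbf M).\tag{3.1}$$

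Also by compactness, there is $r_0>0$ such that the graph chart $x(u)=\mu+u+\phi(u)$ is defined for $\|u\|\le r_0$ and covers all points of $\mathbf M$ within $r_0$ of $\mu$. Here $\phi(0)=0$, $\phi'(0)=0$, and the derivatives of $\phi$ up to order four are bounded uniformly in $\mu$.

On $\mathbf M$ define

$$q(x)=\tfrac12\|x-\mu\|^2,\qquad f(x)=\tfrac12\|x-t\|^2-\tfrac12\|\xi\|^2=q(x)-\langle\xi,x-\mu\rangle\ge0 .$$

In the chart, $f$ has Hessian $H$ at $0$. Its third derivative there is denoted by $\Theta$. The point $\mu+\Delta$ minimizes $f(x)-\langle h,x-\mu\rangle$. Comparing it with $\mu$, and with any $x\in\mathbf M$, gives

$$0\le f(\mu+\Delta)=\tfrac12\|\Delta\|^2-\langle\xi,\Delta\rangle\le\langle h,\Delta\rangle,\tag{3.2}$$

$$\|h\|\|\Delta\|\ge\langle h,x-\mu\rangle-f(x).\tag{3.3}$$

If $t$ is replaced by $t_\delta=t+\delta(\mu-t)$ with $0<\delta\le1$, then $f$ is replaced by

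$$f_\delta=(1-\delta)f+\delta q\ge\delta q.\tag{3.4}$$

So $t_\delta\notin\mathbf C$ and $\pi(t_\delta)=\mu$. By (3.2), every nearest point of $t_\delta+h$ lies within $2\|h\|/\delta$ of $\mu$.

LEMMA 3.1. *For all $h$ we have $d\|\Delta\|\lesssim\|h\|$ and $\|\Delta\|^2\le4D\|\operatorname{nor}_\mu\Delta\|+4\|h\|^2$.*

PROOF. If $\|h\|\ge d/2$, the first bound holds because $\mathbf M$ is bounded. Otherwise (2.5) gives $\|\pi'\|\lesssim1/d$ on the segment from $t$ to $t+h$. The second bound follows from (3.2) and $\langle h,\Delta\rangle\le\|h\|^2+\|\Delta\|^2/4$. □

LEMMA 3.2. *Let $y\ne\mu$ be a nearest point of $t+h_0$, where $\|h_0\|\le L\sigma$ and $\sigma>0$. Then $\|\Delta\|\ge\|y-\mu\|/(L+3)$ for all $h$ within $\sigma$ of $(L+2)\sigma(y-\mu)/\|y-\mu\|$.*

PROOF. By (3.2), $f(y)\le L\sigma\|y-\mu\|$. For such $h$ we have $\langle h,y-\mu\rangle\ge(L+1)\sigma\|y-\mu\|$ and $\|h\|\le(L+3)\sigma$. Apply (3.3) with $x=y$. □

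LEMMA 3.3. *If a segment in $\mu+N_\mu\mathbf M$ misses $\mathbf C$, and $\pi=\mu$ at one of its points, then $\pi=\mu$ on the whole segment.*

PROOF. The part of the segment where $\pi=\mu$ is closed. For every point of the segment, $\mu$ is a critical point of the squared distance. Near a point where $\pi=\mu$, nondegeneracy makes $\mu$ the only critical point in a fixed neighborhood of $\mu$. By continuity of $\pi$, that part is therefore also open. □

Because $\mu$ is a minimizer, the third derivative of $f$ is controlled by the second. This is the source of the exponent $3/2$.

LEMMA 3.4. *For tangent vectors $u,v,w$,*

$$|\Theta(u,v,w)|\lesssim|u|_H\|v\|\|w\|+\|u\||v|_H\|w\|+\|u\|\|v\||w|_H .$$

PROOF. For a unit vector $e$ and $0<\tau\le r_0$,

$$0\le f(x(\pm\tau e))\le\tfrac12\tau^2|e|_H^2\pm\tfrac16\tau^3\Theta(e,e,e)+K\tau^4 .$$

So $|\Theta(e,e,e)|\le3|e|_H^2/\tau+6K\tau$. Take $\tau=c|e|_H$, or let $\tau\to0$ if $|e|_H=0$. This gives $|\Theta(u,u,u)|\lesssim|u|_H\|u\|^2$. For unit vectors $u,v,w$, the number $24\,\Theta(u,v,w)$ is a signed sum of the values of the cubic form at the four points $u\pm v\pm w$. It is therefore $O(|u|_H+|v|_H+|w|_H)$, and the lemma follows by homogeneity. □

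LEMMA 3.5. *There is $c>0$ such that, if $\|h\|<\min(d,c\lambda^{3/2})$, then $\mu+\Delta=x(u)$ with*

$$|u|_H\lesssim\frac{\|h\|}{\lambda^{1/2}},\qquad\|u\|\lesssim\frac{\|h\|}{\lambda},\qquad\bigl\|Hu+\tfrac12\Theta(u,u)-\tan_\mu h\bigr\|\lesssim\frac{\|h\|^2}{\lambda^{3/2}} .$$

PROOF. A critical point $x(u)$ of $f(x)-\langle h,x-\mu\rangle$ satisfies

$$Hu+\tfrac12\Theta(u,u)=\tan_\mu h+O(\|h\|\|u\|+\|u\|^3).\tag{3.5}$$

Take the inner product with $u$, and use Lemma 3.4 and $\|u\|\le\lambda^{-1/2}|u|_H$. This gives

$$|u|_H\le K\bigl(\lambda^{-1/2}\|h\|+\lambda^{-1}|u|_H^2+\lambda^{-2}|u|_H^3\bigr).$$

Choose $c_1$ with $K(c_1+c_1^2)\le\frac12$, and so small that the ellipsoid $\mathcal E=\{|u|_H\le c_1\lambda\}$ lies in the chart. A critical point in $\mathcal E$ then satisfies $|u|_H\le2K\lambda^{-1/2}\|h\|$. For $c=c_1/(2K)$ it lies in the interior of $\mathcal E$.

The same holds with $\theta h$ in place of $h$, for $0\le\theta\le1$. The path $\theta\mapsto\pi(t+\theta h)$ is continuous, starts at $\mu$ and cannot meet $x(\partial\mathcal E)$. So it stays in $x(\mathcal E)$, which proves the first two bounds. The remainder in (3.5) is then $O(\|h\|^2/\lambda+\|h\|^3/\lambda^3)=O(\|h\|^2/\lambda^{3/2})$. □

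The last lemma finds a discontinuity of $\pi$ that can be approached inside a cone free of cut points.

LEMMA 3.6. *There are a point $t$ with two nearest points $\mu\ne\mu'$ and a constant $c>0$ such that $d(t_\delta,\mathbf C)\ge c\delta$ for all small $\delta>0$.*

PROOF. If the inequality fails for a pair $(t,\mu)$ and every $c$, then by (3.4) there are $\delta_j\to0$ and

$$z_j=t_{\delta_j}+o(\delta_j)\in\mathbf C,\quad\text{all of whose nearest points tend to }\mu.\tag{3.6}$$

Suppose first that some $t\in\mathbf C$ has a nondegenerate nearest point $\mu$. Then $t$ has a second nearest point. Moreover, (3.6) is impossible, since in a fixed chart ball about $\mu$ the squared distance from $z_j$ has positive definite Hessian for large $j$.

We may thus assume that every nearest point of every cut point is degenerate. For a unit normal $\nu$ at $x$, let $\kappa(x,\nu)$ be the largest eigenvalue of $A_\nu$. On the nonempty open subset $\{\kappa>0\}$ of the unit normal bundle put $\ell=1/\kappa$ and $\Phi(x,\nu)=x+\ell\nu$. By Lemma 3.3, $x$ remains a nearest point along its normal ray up to the first cut point. That point comes no later than $\Phi(x,\nu)$, and by our assumption no earlier. Hence $x$ is a nearest point of $\Phi(x,\nu)$.

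Choose a nonempty open set $O$ on which $\kappa$ has constant multiplicity, so that $\Phi$ is smooth. Shrink it so that $\Phi$ has constant rank and $S=\Phi(O)$ is a submanifold. Fix $(\mu,\nu)\in O$, and let $t=\Phi(\mu,\nu)$, enlarging $D$ if necessary. Let $e\in\ker H$ be a unit vector.

Consider the curve $(x(\tau e),\nu_\tau)$, where $\nu_\tau$ is the normalized projection of $\nu$ onto the normal space. At $\tau=0$ we have $\dot\nu=-A_\nu e=-e/\ell$, so $\dot\Phi=\dot\ell\nu$. Suppose that $\dot\ell\ne0$. For $\tau$ of one sign, $\Phi=t_\delta+O(\tau^2)$ with $\delta=|\dot\ell\tau|/\ell$. At $u=\tau e$, the Hessian of $\frac12\|x(u)-\Phi\|^2$ on a unit vector $v$ is

$$(1-\delta)\bigl(|v|_H^2+\tau\Theta(e,v,v)\bigr)+\delta+O(\tau^2).$$

Lemma 3.4 gives $|\Theta(e,v,v)|\lesssim|v|_H$, so this is at least $\delta-O(\tau^2)>0$. But the Hessian is degenerate by the definition of $\Phi$. Hence $\dot\Phi=0$. By the constant rank theorem another point of $O$ is mapped to $t$, which yields a nearest point $\mu'\ne\mu$.

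Now suppose that (3.6) holds. The nearest points of $z_j$ are degenerate, so $z_j\in S$ for large $j$, and therefore $\nu\in T_tS$. Take a curve in $O$ through $(\mu,\nu)$ with $\dot\Phi=\nu$ at $\tau=0$. Then $\dot\ell=\langle\dot\Phi,\nu\rangle=1$. Along this curve $\ell=d(\Phi,\mathbf M)\le\|\Phi-\mu'\|$, with equality at $\tau=0$, so the two sides have the same derivative there. This says $\langle\nu,t-\mu'\rangle=\|t-\mu'\|$ and forces $\mu'=\mu$, a contradiction. □

**4. The whole range: Proof of Theorem 2.1.** Since $\tilde t_n-\tilde\mu_n$ is normal at $\tilde\mu_n$,

$$\tan_{\tilde\mu_n}(\tilde\mu_n-t_n)=\tan_{\tilde\mu_n}h_n .$$

By (3.1) and Lemma 3.1,

$$\|g_n(\tilde\mu_n)-\tan_{\mu_n}h_n\|\lesssim\|h_n\|\|\Delta_n\|+(d_n+\|B_n\|)\|\Delta_n\|^2\lesssim\|B_n\|(1+\|Z_n\|)\|\Delta_n\| .$$

As $\Gamma_n\tan_{\mu_n}h_n=U_nZ_n$, the limit law holds whenever $\|\Gamma_n\|\|B_n\|\|\Delta_n\|\xrightarrow{P}0$. By Lemma 3.1 this quantity is $O_{\mathrm P}(\beta_n/d_n)$. In the standard scaling it is $O(\|\Delta_n\|)$.

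Conversely, assume the standard scaling and the limit law. The vector $U_nZ_n$ is tangent at $\mu_n$, so the normal part $a_n(d_n+\|B_n\|)\operatorname{nor}_{\mu_n}\Delta_n$ of the statistic tends to zero in probability. Hence $\operatorname{nor}_{\mu_n}\Delta_n\xrightarrow{P}0$, and Lemma 3.1 gives $\Delta_n\xrightarrow{P}0$. This proves item 1.

For item 2, work on the event $\|B_n\|(\|Z_n\|+r)<d_n/2$, whose probability tends to one. On this event $E_n$ lies in the ball of radius $d_n/2$ about $t_n$, where $\|\pi'\|\lesssim1/d_n$. This gives connectedness and the bound on the diameter. By Lemma 3.3, a point of that ball projects to $\mu_n$ exactly when it lies in $t_n+N_{\mu_n}\mathbf M$. Thus

$$\mu_n\in R_n\iff d\bigl(Z_n,\,B_n^{-1}N_{\mu_n}\mathbf M\bigr)\le r .$$

By (2.2), $U_n$ is a partial isometry of rank $m$, and its kernel is $B_n^{-1}N_{\mu_n}\mathbf M$. So the last distance equals $\|U_nZ_n\|$, whose square tends to $\zeta_m^2$ in distribution.

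For item 3, take $t,\mu,\mu',c$ from Lemma 3.6, and let $t_n=t_\delta$ with $\delta=L/(ca_n)$ for large $n$. Then $a_nd_n\ge L$, while $\|t-t_n\|=O(1/a_n)$. Apply Lemma 3.2 at $t_n$ with $y=\mu'$ and $\sigma=1/a_n$. It shows that $\|\Delta_n\|$ stays away from zero whenever $Z$ lies in a certain fixed unit ball. □

**5. Matrix normalizations: Proofs of Theorems 2.2–2.4.** We use the notation of Section 3 with $t=t_n$ and $h=h_n$, and often omit the index $n$. Implied constants may also depend on the assumed bounds for $\varepsilon_n$ and $V_n$.

The sufficient conditions in Theorems 2.2 and 2.3 imply (2.3) and $\|B_n\|/\lambda_n^{3/2}\to0$. Under either of them, Lemma 3.5 therefore applies with probability tending to one.

PROOF OF THEOREM 2.2. We have $G^0\Delta=Hu+\phi(u)$. Lemma 3.5 gives

$$\|G^0\Delta-\tan_\mu h\|\lesssim\|u\|^2+\|h\|^2/\lambda^{3/2}\lesssim\|h\|^2/\lambda^2 .$$

Thus $W_n-U_nZ_n=O_{\mathrm P}(\beta_n/\lambda_n^2)$, which proves sufficiency.

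For the converse put $\sigma=1/a_n$ and $Y_n=\|\operatorname{nor}_{\mu_n}W_n\|=a_n\|\operatorname{nor}_{\mu_n}\Delta_n\|$. By Lemma 3.1,

$$4DY_n\ge a_n\|\Delta_n\|^2-4a_n\|h_n\|^2.\tag{5.1}$$

The limit law implies $Y_n\xrightarrow{P}0$. For normal $Z$, (2.4) implies

$$\limsup\mathbf P(Y_n\ge y)\le\mathbf P(\chi_m^2\ge y^2)\qquad(y>0).\tag{5.2}$$

In both cases $Y_n$ is tight. The probability that $h_n/\sigma=V_n^{1/2}Z_n$ lies in a unit ball, whose center may depend on $n$ and has norm $R\ge1$, has a positive lower limit. For normal $Z$ this lower limit is at least $\exp(-KR^2)$. Both facts follow from the portmanteau theorem along convergent subsequences.

Suppose first that $\lambda_n\le L\sigma^{1/2}$ along a subsequence. Fix $R\ge6$, put $\tau=R\sigma^{1/2}/L$, and consider the event $\|h/\sigma-Re_n\|<1$. For $x=x(\tau e_n)$ we have, using Lemma 3.4,

$$\langle h,x-\mu\rangle\ge(R-1-o(1))\sigma\tau,$$

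$$f(x)\le\tfrac12\lambda\tau^2+K\lambda^{1/2}\tau^3+K\tau^4\le(R/2+o(1))\sigma\tau .$$

By (3.3), $\|\Delta\|\ge\tau/4$ for large $n$, and (5.1) gives $Y_n\ge R^2/(100DL^2)$ on this event. This contradicts $Y_n\xrightarrow{P}0$. For normal $Z$ and large $R$ it contradicts (5.2), whose right side is then at most $\exp(-c'R^4)$ for some $c'>0$. Hence $a_n\lambda_n^2\to\infty$.

Suppose next that $d_n\le L\sigma$ along a subsequence, and choose $t+h_0\in\mathbf C$ with $\|h_0\|=d_n=o(\lambda_n)$. On a chart ball $\|u\|\le c\lambda$, the Hessian of $f(x)-\langle h_0,x-\mu\rangle$ is at least $\lambda-K\|u\|-K\|h_0\|\ge\lambda/2$. So this ball contains at most one critical point, and such a point is nondegenerate. As $t+h_0\in\mathbf C$, it has a nearest point $y$ with $\|y-\mu\|\ge c\lambda$.

By Lemma 3.2, $\|\Delta_n\|\ge c\lambda_n/(L+3)$ on events whose probability is bounded away from zero and on which $h_n=O(\sigma)$. Since $a_n\lambda_n^2\to\infty$, (5.1) contradicts the tightness of $Y_n$. Hence $a_nd_n\to\infty$. □

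PROOF OF THEOREM 2.3. Put $\varrho=\|h\|^2/\lambda^{3/2}$. By Lemma 3.5, each of $\lambda^{1/2}\|u\|^2$, $|u|_H\|u\|$, $\|h\|\|u\|$ and $\|u\|^3$ is $O(\varrho)$. In particular $\varepsilon_n\phi(u)=O(\varrho)$. By (3.2), $\langle\xi,\Delta\rangle=\frac12\|u\|^2+O(\varrho)$. Writing $e=e_n$, we obtain from Lemma 3.5

$$G\Delta-\tan_\mu h=\tfrac12\bigl[\|u\|^2\Theta(e,e)-\Theta(u,u)\bigr]+O(\varrho).$$

If $m=1$, the bracket vanishes. In this case Lemma 3.4 also gives $\|\Theta(e,e)\|\lesssim\lambda^{1/2}$, so the last term of $G$ contributes only $O(\varrho)$ and may be omitted.

If $m\ge2$, write $u=\alpha e+v$ with $v\perp e$. The bracket equals

$$\|v\|^2\Theta(e,e)-2\alpha\Theta(e,v)-\Theta(v,v).$$

By Lemma 3.4 its norm is $O(\lambda_{n,m}^{1/2}\|u\|\|v\|)$. Since $\lambda_{n,2}^{1/2}\|v\|\le|v|_H\le|u|_H$, this is $O(\omega_n\varrho)$. In all cases, therefore,

$$\|G\Delta-\tan_\mu h\|\lesssim\omega_n\|h\|^2/\lambda^{3/2}.\tag{5.3}$$

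After multiplication by $\Gamma_n$ the error is $O_{\mathrm P}(\beta_n\omega_n/\lambda_n^{3/2})$. □

PROOF OF THEOREM 2.4. The field $e^{\tau X_v}\xi$ is normal along the curve $e^{\tau X_v}\mu$. Hence $\tan_\mu X_v\xi=-A_\xi v$ and $\tan_\mu X_vt=Hv$. So $G$ is admissible. It is block triangular with invertible diagonal blocks, and hence invertible.

Each $X\in\mathfrak g$ is skew-symmetric, and $Xx$ is tangent at every $x\in\mathbf M$. Therefore $\langle X\mu,t\rangle=0$ and $\langle X\tilde\mu,t+h\rangle=0$. This gives the exact identity

$$\langle J\Delta,v\rangle=-\langle X_v\Delta,t\rangle=\langle X_v\tilde\mu,h\rangle=\langle v,h\rangle+\langle X_v\Delta,h\rangle .$$

With (3.1) and Lemma 3.1 we get

$$\|G\Delta-\tan_\mu h\|\lesssim\|h\|\|\Delta\|+d\|\Delta\|^2\lesssim\|h\|^2/d.\tag{5.4}$$

After multiplication by $\Gamma_n$ the error is $O_{\mathrm P}(\beta_n/d_n)$. □

**6. Optimality for matrices.** In this section $\sigma=1/a_n$ and $h=\sigma Z$. Subscripts on $Z$, $h$ and $\Delta$ denote coordinates.

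6.1. *The exponents $3/2$ and $2$: Proof of Theorem 2.5.* We may take $s=m+1$, since additional coordinates change neither $\pi$ nor the distance to the cutlocus. Like the plane curves in [15], our examples are radial graphs over a sphere.

Let $y_1,\dots,y_m$ be the first $m$ coordinates of $\theta\in S^m$. If $m\le2$, put $k=1$ and $v=y$. If $m\ge3$, put $k=2$, $v_3=y_3-y_1y_2$ and $v_j=y_j$ for $j\ne3$. Define

$$p=\frac14\sum_{j\le k}v_j^4+\frac12\sum_{j>k}v_j^2,\qquad\mathbf M=\{(1+2p)^{1/2}\theta:\theta\in S^m\}.$$

The point $\mu=(0,\dots,0,1)$ is a nearest point of the origin, with $f=p$. Near $\mu$ the $v_j$ are coordinates on $\mathbf M$, and $x-\mu=(v,0)+O(\|v\|^2)$.

Let $t=\delta\mu$ with $0<\delta<1$, and let $\|h\|\le c\delta$. By (3.4), the nearest points of $t+h$ minimize

$$(1-\delta)p+\delta q-\langle h,x-\mu\rangle\tag{6.1}$$

and lie within $2\|h\|/\delta\le2c$ of $\mu$. The function $p$ is convex in $v$, and $q$ has Hessian $\mathrm I_m$ at $v=0$. On a fixed small ball in $v$, the Hessian of (6.1) is therefore at least $\delta/2-K\|h\|$. For small $c$ the minimizer is thus unique and nondegenerate, so $d(t,\mathbf C)\ge c\delta$. The minimizer has $\|v\|\lesssim\|h\|/\delta$, and differentiating (6.1) gives

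$$\begin{aligned}(1-\delta)v_j^3+\delta v_j&=h_j+O(\|h\|^2/\delta),&&j\le k,\\ v_j&=h_j+O(\|h\|^2/\delta),&&j>k.\end{aligned}\tag{6.2}$$

Fix $\kappa=c^\gamma/L$. For large $n$ let $t_n=\delta\mu$, where $\sigma=\kappa\delta^\gamma$. Then $a_nd_n^\gamma\ge L$ and $\rho=\sigma/\delta\to0$. So (6.2) holds with probability tending to one, with errors $o_{\mathrm P}(\sigma)$. Moreover $p=o_{\mathrm P}(\rho^2)$, and

$$\Delta_j=(1+2p)^{1/2}y_j\quad(j\le m),\qquad\Delta_{m+1}=p-q=-\frac12\sum_{j\le k}v_j^2+o_{\mathrm P}(\rho^2).$$

Let $Y_n$ be obtained from $\Delta$ by dividing the first $k$ coordinates by $\rho$, the next $m-k$ by $\sigma$, and the last by $-\rho^2/2$. If $m\le2$, then $\rho^3/\sigma=\kappa^2$. If $m\ge3$, then $\rho^3/\sigma\to0$ and $\rho^2/\sigma=\kappa$. Hence (6.2) gives $Y_n\xrightarrow{P}Y$, where

$$Y=\begin{cases}(X,\ X^2),&m=1,\\(X,\ Z_2,\ X^2),&m=2,\\(Z_1,\ Z_2,\ Z_3+\kappa Z_1Z_2,\ Z_4,\dots,Z_m,\ Z_1^2+Z_2^2),&m\ge3,\end{cases}$$

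and $X$ is the real solution of $X+\kappa^2X^3=Z_1$. In no case is $Y$ concentrated on an affine hyperplane.

Suppose that $Q_n$ and $b_n$ as in the theorem exist. Absorbing the scaling into $Q_n$, we have $\|Q_nY_n-b_n\|^2\xrightarrow{\mathcal D}\chi_m^2$. The pairs $(Q_n,b_n)$ are bounded. Otherwise, dividing by their norm and passing to a subsequence would put $Y$ in a hyperplane. So there are $Q$ and $b$ such that $T=\|QY-b\|^2$ has the $\chi^2_m$ distribution. In particular, $\mathbf Ee^{\tau T}=(1-2\tau)^{-m/2}$ for $\tau<\frac12$, and this expectation is infinite for $\tau\ge\frac12$.

Let $m\le2$. After a rotation,

$$T=(\alpha Z_2+P_0(X))^2+\|P_1(X)\|^2,$$

where $P_0$ and the coordinates of $P_1$ are polynomials of degree at most two, and $\alpha=0$ if $m=1$. Since $X^4\le(|Z_1|/\kappa^2)^{4/3}$, the squares of these polynomials have all exponential moments. Thus $\mathbf Ee^{\tau T}$ is finite exactly when $2\tau\alpha^2<1$. This forces $\alpha^2=1$, and so $m=2$. Integrating out $Z_2$ gives

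$$\mathbf E\exp\Bigl(\tau\|P_1(X)\|^2+\frac{\tau P_0(X)^2}{1-2\tau}\Bigr)=(1-2\tau)^{-1/2}.$$

As $\tau\uparrow\frac12$, the left side stays bounded if $P_0=0$. Otherwise it grows at least exponentially in $(1-2\tau)^{-1}$. Both are impossible.

Let $m\ge3$. Each coordinate of $QY-b$ is a polynomial in $Z$ of degree at most two, and its square has a finite exponential moment. A polynomial of degree exactly two grows quadratically on an open cone, so all these coordinates must be affine. Since $Z_1Z_2$ and $Z_1^2+Z_2^2$ are linearly independent, the third and last columns of $Q$ vanish. Hence $QY-b$ is Gaussian of some rank $j\le m-1$. For small $\eta$, the probability $\mathbf P(T\le\eta^2)$ is then either zero or of exact order $\eta^j$. For $\chi^2_m$ it is of exact order $\eta^m$, a contradiction. □

6.2. *Convex hypersurfaces: Proof of Theorem 2.6.* Let $\mathbf M=\partial\mathbf K$, scaled so that the largest principal curvature on $\mathbf M$ is $1$. Blaschke's rolling theorem (see [3]) states that every point of $\mathbf M$ then lies in a unit ball contained in $\mathbf K$. There is also an exterior tangent unit ball at every point, so (3.4) gives $d(\mathbf M,\mathbf C)\ge1$.

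LEMMA 6.1. *There are $\mu\in\mathbf M$, with inner unit normal $\nu$, and a unit vector $e\in T_\mu\mathbf M$ such that $A_\nu e=e$ and $\langle e,x-\mu\rangle\le0$ for all nearest points $x$ of $\mu+\nu$.*

PROOF. The centers of the unit balls in $\mathbf K$ form a compact convex set $\mathbf K_0$, and $\mathbf K$ is its closed unit neighborhood. So $\mathbf K_0$ is not a point. If $t\in\mathbf K_0$ has a nonzero outer normal cone $N(t)$, its nearest points on $\mathbf M$ are the points $t+w$ with $w\in N(t)$ and $\|w\|=1$.

Suppose that some $N(t)$ has dimension at least two and is not a linear subspace. Choose a unit vector $w$ in its relative boundary. Choose a unit vector $e$ in its span with $\langle e,w\rangle=0$ and $\langle e,\cdot\rangle\le0$ on $N(t)$. Put $\mu=t+w$. For $w'\in N(t)$ and small $\tau\ge0$, the points $t+(w+\tau w')/\|w+\tau w'\|$ are nearest points of $t$. The initial velocities of these curves therefore lie in the kernel of the nonnegative Hessian $\operatorname{Id}-A_\nu$. They span $w^\perp\cap\operatorname{span}N(t)$, which contains $e$. This proves the lemma in this case.

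If some $N(t)$ is a linear subspace of dimension at least two, then $\mathbf K_0\subset t+N(t)^\perp$. At a point $t'\in\mathbf K_0$ farthest from $t$, the normal cone contains $N(t)$ and $t'-t$, but not $t-t'$. So the previous case applies.

Otherwise all normal cones have dimension at most one. Take $\mu$ and $e$ where the principal curvature $1$ is attained. The only possible nearest points of $\mu+\nu$ are then $\mu$ and $\mu+2\nu$. □

Let $f$ be the function of Section 3 for $t=\mu+\nu$. By Lemma 6.1 and compactness,

$$\tau_n=\max\{\langle e,x-\mu\rangle:x\in\mathbf M,\ f(x)\le\sigma\}\to0 .$$

For large $n$ put $\rho=(\tau_n+\sigma)^{1/2}$, $\delta=\sigma/\rho$ and $t_n=\mu+(1-\delta)\nu$. Then $\delta\to0$, $H_ne=\delta e$, and $a_nd_n\ge\delta/\sigma=1/\rho\to\infty$.

Write $y=\Delta/\rho$ and $w=\langle\nu,\Delta\rangle/\rho^2$. By convexity, $w\ge0$. From (3.2) and (3.4),

$$(1-\delta)f(\tilde\mu_n)+\tfrac12\delta\|\Delta\|^2\le\sigma\langle Z,\Delta\rangle .$$

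On $\{\|Z\|\le2\}$ this gives $\|y\|\le4$ and, for large $n$, $f(\tilde\mu_n)\le16\sigma\rho\le\sigma$. Uniformly on that event we therefore have

$$w\le\tfrac12\|y\|^2\le\langle Z,y\rangle,\qquad w\ge\tfrac12\|y\|^2-16\delta,\qquad\langle e,y\rangle\le\tau_n/\rho\to0.\tag{6.3}$$

Suppose that the limit law holds for some admissible $G_n$. Its component along $e$ reads

$$\langle e,y\rangle+b_nw=\langle e,Z\rangle+o_{\mathrm P}(1),\qquad b_n=\langle e,G_n\nu\rangle\rho^2/\sigma .$$

Put $\eta=10^{-3}$. For large $n$, each of the events $\|Z-e\|\le\eta$ and $\|Z+e\|\le\eta$ contains an outcome at which the error term is at most $\eta$ in absolute value.

At the first outcome, (6.3) gives $w\le5\eta$ and $b_nw\ge\frac12$. So $b_n\ge100$. At the second, $\langle e,y\rangle+b_nw\le-\frac12$, so $\|y\|\ge\frac12$ and $b_nw\le4$. Then (6.3) gives $w\ge\frac19$, and so $b_n\le36$. Since $b_n$ is nonrandom, this is a contradiction. □

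## 7. Applications.

7.1. *Stiefel and Grassmann manifolds.* Suppose that in Theorem 2.4 each $X_v$ maps $N_\mu\mathbf M$ into $T_\mu\mathbf M$. Then $J_n$ vanishes on normal vectors, and

$$G_n=H_n\tan_{\mu_n}+\varepsilon_n\operatorname{nor}_{\mu_n},\qquad\varepsilon_n=O(d_n).$$

This is the matrix used for the sphere in Theorem 6.1 of [8], so that theorem extends to such manifolds as it stands.

The Stiefel manifold $V_{p,r}$ is an orbit of $O(p)\times O(r)$. At $\mu=\binom{\mathrm I_r}{0}$ the tangent vectors are $v=\binom\Omega W$ with $\Omega$ skew-symmetric, and the normal vectors are $\xi=\binom S0$ with $S$ symmetric. Take

$$X_v(Y)=\begin{pmatrix}\Omega/2&-W^T\\W&0\end{pmatrix}Y+\tfrac12Y\Omega .$$

Then $X_v\mu=v$, and $X_v\xi=\binom{(\Omega S+S\Omega)/2}{WS}$ is tangent. Here $d_n$ is the least singular value of $t_n$ ([8], Theorem 6.2).

The real symmetric or Hermitian matrices with a given spectrum also form an orbit. With respect to the eigenspaces of $\mu$, normal vectors are block diagonal and tangent vectors have zero diagonal blocks. One can take $X_v(Y)=\Omega Y-Y\Omega$ with $\Omega$ skew-adjoint and having zero diagonal blocks, and then $X_v\xi$ is tangent. This covers flag manifolds, Grassmann manifolds and projective spaces, including planar shape spaces.

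7.2. *Estimated normalizations.* Assume the standard scaling, and let $\tilde V_n$ be symmetric with $\tilde V_n-V_n\xrightarrow{P}0$. In Corollary 2.1 and Theorem 2.4, one may compute $G_n$ and $\Gamma_n$ from $\tilde t_n$ and $\tilde V_n$, taking $\varepsilon_n=d(\tilde t_n,\mathbf C)$.

To see this, note that $d(\tilde t_n,\mathbf C)/d_n\xrightarrow{P}1$, and apply (5.3) or (5.4) at the point $\tilde t_n$ with increment $-h_n$. This gives $\tilde G_n\Delta_n=\tan_{\tilde\mu_n}h_n+o_{\mathrm P}(1/a_n)$. By consistency, $\tan_{\tilde\mu_n}-\tan_{\mu_n}$ and $(\tilde\Gamma_n-\Gamma_n)/a_n$ tend to zero in probability, so the limit law follows.

Item 2 of Theorem 2.1 also remains true with $\tilde V_n$ in place of $V_n$. For each small $\eta>0$, with probability tending to one, the estimated ellipsoid lies between those of radii $r-\eta$ and $r+\eta$.

7.3. *Multisample setup.* Consider a fixed number of independent samples on $\mathbf M$, with sizes $n_i$, expected vectors $\theta_i$ and positive definite covariance matrices $\Sigma_i$. Put $n=\sum n_i$, $t_n=\sum n_i\theta_i/n$ and $V_n=\sum n_i\Sigma_i/n$. By Section 7.2 of [8], the pooled mean $\bar X_n$ satisfies (2.1) with $B_n=n^{-1/2}V_n^{1/2}$ and standard normal $Z$. Except on spheres, the confidence region given there requires $\sqrt n\,d_n^2\to\infty$. By Theorem 2.1, on every manifold the region

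$$\pi\bigl(\{t:\ n(\bar X_n-t)^TV_n^{-1}(\bar X_n-t)\le\chi^2_{m,1-\alpha}\}\bigr)$$

has asymptotic level exactly $1-\alpha$, and its diameter tends to zero in probability, as soon as $\sqrt n\,d_n\to\infty$.
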